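\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Standard monomials of nested configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aoki, Hibi, Ohsugi and Takemura
that nesting preserves quadratic Gr\"obner bases, including their
description of the reduced Gr\"obner basis. For an explicit monomial
order, the least monomial of each fiber is found greedily, and every
other monomial has two factors which show that it is not the least.
\end{abstract}

\section{Introduction}

Let $K$ be a field. A {\em configuration} of
$K[{\bf t}]=K[t_1,\ldots,t_d]$ is a finite set $A$ of monomials which all
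have weight $1$ for some nonnegative real weights on the variables.
Its {\em toric ideal} $I_A$ is the kernel of the map
$K[\{x_M \mid M\in A\}]\to K[{\bf t}]$, $x_M\mapsto M$, whose image is
written $K[A]$. A {\em fiber} is the set of all monomials with a given
image. The monomials of a fiber have equal degree, and each variable is
alone in its fiber.

Fix a monomial order, and call a monomial {\em standard} if it lies
outside the initial ideal of $I_A$. Divisors of standard monomials are
standard. Since $I_A$ is spanned by the differences of monomials in a
common fiber \cite[Lemma 4.1]{Stu}, a monomial is standard if and only if
it is the least in its fiber. The reduced Gr\"obner basis consists of the
binomials $U-V$, where $U$ is a nonstandard monomial minimal under
divisibility and $V$ is the standard monomial in its fiber. Thus there is
a quadratic Gr\"obner basis for the given order exactly when every
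nonstandard monomial has a nonstandard divisor of degree two. Nothing else
about Gr\"obner bases will be needed. Quadratic ones are of interest
because they force $K[A]$ to be Koszul.

For $1\le i\le d$, let $B_i=\{m_1^{(i)},\ldots,m_{\lambda_i}^{(i)}\}$ be a
configuration of $K[{\bf u}^{(i)}]$, where
${\bf u}^{(1)},\ldots,{\bf u}^{(d)}$ are disjoint sets of variables.
Aoki, Hibi, Ohsugi and Takemura \cite{AHOT} introduced the
{\em nested configuration}
$$
A(B_1,\ldots,B_d)=
\left\{\left. m_{j_1}^{(i_1)}\cdots m_{j_r}^{(i_r)} \ \right|\
t_{i_1}\cdots t_{i_r}\in A,\ 1\le j_k\le\lambda_{i_k}\right\}.
$$
Our purpose is to simplify the proof of their main theorem
\cite[Theorem 3.6]{AHOT}. In short form it reads as follows; the full
form in Section 3 also lists the reduced Gr\"obner basis.

\bigskip

\noindent
{\bf Theorem \ref{main}.}
{\it The toric ideal of $A(B_1,\ldots,B_d)$ has a quadratic Gr\"obner
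basis whenever each of $I_A,I_{B_1},\ldots,I_{B_d}$ has one.}

\bigskip

The proofs in \cite{AHOT} and in Ohsugi--Hibi \cite{OH} start from a list
of marked binomials. One must show that reduction by the list terminates,
invoke \cite[Theorem 3.12]{Stu} to obtain a monomial order, and then show
that distinct irreducible monomials have distinct images. Termination is
asserted in one sentence in \cite{AHOT}. It is proved in \cite{OH}, for a
different list, by counting inversions and sorting, first when the $B_i$
are sets of variables and then in general. Shibuta \cite{Shi} proves a
more general theorem by degenerating contraction ideals; the case of sets
of variables is a separate input to that argument. For the counterpart
concerning unimodular triangulations, see \cite{HPPS}.

Here we write down the order first and find the minimum of each fiber
directly. No reduction process occurs, so neither termination nor
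\cite[Theorem 3.12]{Stu} is needed, and no special case has to be treated
first.

Several ingredients are borrowed. The maps $\varphi_i$ below and the
resulting basis are those of \cite{AHOT}. Pulling back an order, breaking
ties reverse lexicographically, and cutting a sorted monomial into
consecutive blocks are devices of Eisenbud, Reeves and Totaro
\cite[Section 2]{ERT}, who applied them to Veronese subrings and Segre
products. The remark that $q$ letters involve at most $q$ factors is also
used in \cite{OH,Shi}. What we add is to treat $A$ as one more alphabet,
whose letters come first and prescribe the lengths of the blocks. One
greedy comparison then handles $A$ and all the $B_i$ at once.

In Section 4 we observe that the same proof gives the degree bound
of \cite{OH}.

\section{Motivation from statistics}

The idea is visible in a shopping model like that of
\cite[Section 2]{AHOT}. Let $B_i$ be a set of variables, the goods of shop
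$i$, and read $t_1^{a_1}\cdots t_d^{a_d}\in A$ as a plan to buy $a_i$ goods
at shop $i$ for each $i$. The nested configuration is the set of possible
baskets, and a fiber consists of all collections of baskets with given
sales totals.

Given the totals and the customers' plans, there is an obvious way to fill
the baskets: queue the customers according to their plans, and let each
shop hand out its sold goods in alphabetical order. In any other
distribution two goods are out of order, and to see this one need inspect
only two customers. This is the source of the degree two in the theorem.

\section{Nested configurations}

Write $C=A(B_1,\ldots,B_d)$ and $K[{\bf x}]=K[\{x_M\mid M\in C\}]$, and let
$\pi(x_M)=M$. Put $B_0=A=\{m_1^{(0)},\ldots,m_{\lambda_0}^{(0)}\}$, numbered
in any way. For $0\le i\le d$, regard $I_{B_i}$ as the kernel of
$$
\pi_i:K[{\bf z}^{(i)}]=K[z_1^{(i)},\ldots,z_{\lambda_i}^{(i)}]
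\longrightarrow K[B_i],\qquad \pi_i(z_j^{(i)})=m_j^{(i)},
$$
and fix a monomial order $<_i$ on $K[{\bf z}^{(i)}]$. We call the
$z_j^{(i)}$ {\em letters of color} $i$. {\em Alphabetical order} means
weakly increasing order of the subscript $j$; it need not be related
to $<_i$.

A monomial $W\in K[C]$ factors uniquely as $W^{(1)}\cdots W^{(d)}$ with
$W^{(i)}$ a monomial in ${\bf u}^{(i)}$. Here $W^{(i)}$ is a product of
$e_i$ elements of $B_i$, and $e_i$ depends only on $W$ because $B_i$ is a
configuration. Set $W^{(0)}=t_1^{e_1}\cdots t_d^{e_d}$. The maps
$W\mapsto W^{(i)}$ are multiplicative, and $M^{(0)}\in A$ for $M\in C$.
For $0\le i\le d$, let $\sigma_i(W)$ be the standard monomial of
$K[{\bf z}^{(i)}]$ with image $W^{(i)}$, and define a homomorphism
$$
\varphi_i:K[{\bf x}]\longrightarrow K[{\bf z}^{(i)}],\qquad
\varphi_i(x_M)=\sigma_i(M).
$$
By multiplicativity, for every monomial $U\in K[{\bf x}]$,
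\begin{equation}
\varphi_i(U)\ \mbox{ lies in the fiber of }\ \sigma_i(\pi(U)).
\tag{$*$}
\end{equation}

The {\em word} of $M\in C$ is the single letter $\sigma_0(M)$, followed by
the letters of $\sigma_1(M),\ldots,\sigma_d(M)$, with multiplicity and each
color in alphabetical order. The word determines $M$, and its first letter
determines the number of letters of each color. Write $M\prec N$ if the
word of $M$ precedes that of $N$ in dictionary order.

For distinct monomials $U,V\in K[{\bf x}]$, declare $V<U$ if either
\begin{itemize}
\item $\varphi_i(V)<_i\varphi_i(U)$ for the first $i\ge0$ with
$\varphi_i(V)\ne\varphi_i(U)$; or
\item there is no such $i$, and for the $\prec$-first $M$ at which the
exponents of $x_M$ differ, the exponent in $V$ is the larger.
\end{itemize}
This is a total order compatible with multiplication, and $1$ is least
since $\varphi_0$ preserves degree. So $<$ is a monomial order.

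\begin{Lemma}\label{key}
Let $U=x_{M_1}\cdots x_{M_p}$ with $M_1\preceq\cdots\preceq M_p$. Then $U$
is standard for $I_C$ with respect to $<$ if and only if, for all
$0\le i\le d$,
\begin{enumerate}
\item[{\em (a)}] $\varphi_i(U)$ is standard;
\item[{\em (b)}] when the words of $M_1,\ldots,M_p$ are read in turn, the
letters of color $i$ appear in alphabetical order.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $W=\pi(U)$. For each $i$, stack the letters of $\sigma_i(W)$ in a pile,
in alphabetical order from the top. Pile $0$ has $p$ letters, and pile
$i\ge1$ has $e_i$. Perform the following step $p$ times:
\begin{quote}
Take the top letter of pile $0$. If its image is
$t_1^{a_1}\cdots t_d^{a_d}$, take the top $a_i$ letters of pile $i$ for
$i=1,\ldots,d$.
\end{quote}
This uses up the piles exactly, since the images of the letters of pile
$0$ multiply to $t_1^{e_1}\cdots t_d^{e_d}$. Divisors of standard monomials
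are standard, so the letters taken at step $k$ form the word of some
$N_k\in C$. Hence $V=x_{N_1}\cdots x_{N_p}$ satisfies
$\varphi_i(V)=\sigma_i(W)$ for all $i$, and $\pi(V)=W$. As we always take
the earliest letters available, $N_k$ is the $\prec$-first element of $C$
whose word can be formed from the letters left after $k-1$ steps. In
particular $N_1\preceq\cdots\preceq N_p$.

By $(*)$, condition (a) says that the words of $M_1,\ldots,M_p$ use exactly
the letters of the piles, and (b) then says that they use them from the
top down. So (a) and (b) hold if and only if $M_k=N_k$ for all $k$, that
is, $U=V$. It remains to see that $V$ is the least monomial of its fiber.
Since $V$ depends only on $W$, it suffices to show that $U\ne V$
implies $V<U$.

By $(*)$ we have $\varphi_i(V)\le_i\varphi_i(U)$ for all $i$, so we may
assume equality throughout. Let $k$ be the first index with $M_k\ne N_k$.
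The word of $M_k$ is then formed from letters left after $k-1$ steps,
whence $N_k\prec M_k\preceq\cdots\preceq M_p$. Once the first $k-1$ factors
are cancelled from $U$ and $V$, the $\prec$-first remaining variable is
therefore $x_{N_k}$, and it remains only in $V$. Thus $V<U$.
\end{proof}

\begin{Example}\label{ex}
As in \cite[Example 3.4]{AHOT}, let $A=\{t_1^2,t_1t_2,t_2^2\}$ and let
$B_1,B_2$ be copies of $A$ in new variables. Write $y_j,b_j,c_j$
$(j=1,2,3)$ for the letters of colors $0,1,2$, and choose orders for which
the initial ideals are generated by $y_1y_3$, $b_1b_3$ and $c_1c_3$.
Denote $x_M$ by the word of $M$ in brackets. For
$$U=[y_1b_1b_1]\,[y_1b_2b_3]\,[y_3c_1c_2]$$
the piles are $y_1y_2y_2$, $b_1b_2b_2b_2$ and $c_1c_2$. Hence the standard
monomial in the fiber of $U$ is
$$V=[y_1b_1b_2]\,[y_2b_2c_1]\,[y_2b_2c_2].$$
\end{Example}

\begin{Theorem}[\cite{AHOT}]\label{main}
For $0\le i\le d$, assume that $I_{B_i}$ has a quadratic Gr\"obner basis
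${\cal G}_i$ with respect to $<_i$, where $B_0=A$. Then the reduced
Gr\"obner basis ${\cal G}$ of $I_{A(B_1,\ldots,B_d)}$ with respect to $<$
is the set of nonzero binomials $x_Mx_N-x_Px_Q$ such that, for all
$0\le i\le d$,
\begin{enumerate}
\item[{\em (1)}] $\varphi_i(x_Px_Q)$ is the normal form of
$\varphi_i(x_Mx_N)$ modulo ${\cal G}_i$;
\item[{\em (2)}] if $z_j^{(i)}$ divides $\varphi_i(x_P)$ and $z_\ell^{(i)}$
divides $\varphi_i(x_Q)$, then $j\le\ell$.
\end{enumerate}
Each of these binomials has initial monomial $x_Mx_N$.
\end{Theorem}

\noindent
{\bf Example \ref{ex} (continued).}
Two elements of ${\cal G}$ are
$$
[y_1b_1b_1][y_2b_3c_2]-[y_1b_1b_2][y_2b_2c_2],\qquad
[y_1b_1b_2]^2-[y_1b_1b_1][y_1b_2b_2].
$$
The initial monomial of the first violates (a), and that of the second
violates~(b).

\begin{proof}[Proof of Theorem \ref{main}]
A nonstandard monomial $U$ violates (a) or (b) of Lemma \ref{key}. In
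either case two occurrences of letters witness the violation: two whose
product is nonstandard, because ${\cal G}_i$ is quadratic, or two which are
out of order. Choose two factors of $U$ whose words contain these
occurrences. (Variables are standard, so $\deg U\ge2$.) Their product
violates the same condition, and so is nonstandard. Hence the reduced
Gr\"obner basis is quadratic.

By $(*)$, condition (1) says that $x_Px_Q$ lies in the fiber of $x_Mx_N$
and satisfies (a). Condition (2) is (b) for the sequence $P,Q$, and it
forces $P\preceq Q$. By Lemma \ref{key}, the two together say that $x_Px_Q$
is the standard monomial in the fiber of $x_Mx_N$, written with
$P\preceq Q$. So the binomials listed are exactly those of the reduced
Gr\"obner basis.
\end{proof}

\begin{Remark}
The wording of \cite[Theorem 3.6]{AHOT} differs in one respect. There $C$
is numbered so that $M^{(0)}$ decreases weakly in the lexicographic order,
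and (2) for $i=0$ is replaced by the requirement that $P$ be numbered no
later than $Q$. Number $A$ in decreasing lexicographic order. That
requirement then implies (2) for $i=0$, so the nonzero binomials of
\cite{AHOT} form a subset of ${\cal G}$. They form all of ${\cal G}$ when
$C$ is numbered according to $\prec$, which is one of the numberings
allowed in \cite{AHOT}. Since ${\cal G}$ consists of linearly independent
quadrics, no proper subset generates $I_C$. Thus Theorem \ref{main} gives
the basis of \cite{AHOT} for every numbering for which it is a Gr\"obner
basis at all.

Some rule for ties has to be understood in \cite{AHOT}. Indeed, let
$A=\{t_1^2\}$ and $B_1=\{u_1,u_2\}$ with $m_j^{(1)}=u_j$. The numbering
$u_2^2,\,u_1u_2,\,u_1^2$ would exclude the only element
$x_{u_1u_2}^2-x_{u_1^2}x_{u_2^2}$ of ${\cal G}$.
\end{Remark}

\section{Nested configurations with Gr\"obner bases of higher degree}

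Lemma \ref{key} makes no assumption on degrees, so it also yields the
following bound of Ohsugi and Hibi, for the same order $<$.

\begin{Theorem}[\cite{OH}]
Let $q\ge2$. If the initial ideals of $I_A,I_{B_1},\ldots,I_{B_d}$ with
respect to $<_0,<_1,\ldots,<_d$ are generated in degrees at most $q$, then
so is the initial ideal of $I_{A(B_1,\ldots,B_d)}$ with respect to $<$.
\end{Theorem}

\begin{proof}
A violation of (a) is witnessed by at most $q$ occurrences of letters, and
a violation of (b) by two. They lie in the words of at most $q$ factors,
whose product is nonstandard by Lemma \ref{key}.
\end{proof}

The separate results on squarefree initial ideals in
\cite[Section 4]{AHOT} and \cite{OH,Shi} use other orders and are not
reproved here.

\end{document}
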